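# Games on Generalized Timed Automata: Decidability and Exact Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized timed automata (GTA) unify clocks, timers and event-predicting clocks. They have no finite time-abstract bisimulation, and the known algorithms for them answer only linear-time questions. We determine when two-player games on GTA can be solved, and at what cost. The answer depends on how many future clocks can be *cancelled*, that is, released before they expire.

With two cancellable clocks, games are undecidable, even on safe GTA without diagonal constraints. With at most one, parity games are decidable, even with arbitrary diagonal constraints, and winning regions and controllers are computable. For $k\ge1$ non-cancellable future clocks the problem is $k$-EXPSPACE-complete, and one additional cancellable clock makes it $(2k+1)$-EXPSPACE-complete. In place of a finite bisimulation, we use the fact that, after a normalization, the controllable-predecessor operator has only finitely many fixed points.

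## 1 Introduction

The region equivalence of timed automata [3] is a finite bisimulation. For this reason, a single construction settles reachability, branching-time model checking and controller synthesis [14]. Timers [6] and event-predicting clocks [4] measure the time until a future event, and they do not fit this construction: already event-clock automata have no finite time-abstract bisimulation [9].

Akshay, Gastin, Govind, Joshi and Srivathsan [1] brought these features together in *generalized timed automata* (GTA), which have history clocks and future clocks. They showed that reachability is undecidable in general and decidable for a *safe* subclass. Liveness for safe GTA was solved later [2]. To our knowledge, no algorithm was known for games or branching-time properties, even for event-predicting clocks.

Games behave differently from single runs. Suppose that an environment books a resource for a date far in the future. When we search for one run, we can leave that date open until it comes close. In a game, the date is fixed when it is announced, and the controller may start preparing for it at once. Its exact distance can then matter, however large it is.

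Our goal is a complete classification of games on this model. Call a future clock *firm* if it is released only when it has expired or is unset, and *cancellable* if it may be released at any time. Event-predicting clocks are firm. Here are our contributions.

1. We classify parity games on GTA by their numbers of firm and cancellable clocks. History clocks, timers with bounded values and diagonal constraints are unrestricted.

   | Cancellable clocks | Firm clocks | Complexity |
   |---|---|---|
   | 0 | 0 | EXPTIME-complete (classical) |
   | 0 | $k\ge1$ | $k$-EXPSPACE-complete |
   | 1 | $k\ge0$ | $(2k+1)$-EXPSPACE-complete |
   | at least 2 | any number | undecidable |

2. In the decidable cases, we compute the winning region and a winning strategy. This gives controller synthesis and $\mu$-calculus model checking for GTA, including event-clock automata with diagonal constraints.

3. We show that safety is not the relevant boundary for games. The undecidable games are safe, while the decidable ones need not be. In particular, we obtain a new class of unsafe GTA with decidable reachability.

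*Related works.* Larsen and Zimmermann [13] study timed games in which the controller schedules its actions in advance. When boundedly many actions are pending, they reduce the problem to ordinary timed games. Here both players may announce arbitrarily distant real dates. Realizability of event-clock logic is undecidable [7]. That problem differs from ours because future events are not announced there.

A single future clock behaves like a counter. Thus the first level of our hierarchy is close to one-counter parity games [16], and its hardness proof follows the existential countdown games of Jančar, Osička and Sawa [10]. We iterate that proof using the yardstick idea of Stockmeyer [17]. The summaries in our upper bound are inspired by pushdown games [18] and Ehrenfeucht–Fraïssé types. The unbounded regions of Section 4 adapt those of [2], and our priority counters come from [5, 11].

*Structure of the paper.* Section 2 defines the games. Section 3 proves undecidability and states the main theorem. Section 4 replaces clocks by markers on the natural numbers, and Section 5 proves finiteness. Section 6 gives the algorithms, Section 7 the lower bounds, and Section 8 concludes.

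## 2 Games on generalized timed automata

### 2.1 Clocks and programs

We use the model of [1]. The clocks are partitioned as $X=X_H\uplus X_F$. A valuation $v$ maps history clocks to $[0,+\infty]$, future clocks to $[-\infty,0]$, and a special clock $0$ to $0$. A delay $\delta\ge0$ adds $\delta$ to all clocks of $X$. It is allowed if no future clock becomes positive.

A *guard* is a conjunction of constraints $y-x\triangleleft a$, where $x,y\in X\cup\{0\}$, ${\triangleleft}\in\{<,\le\}$ and $a\in\mathbb Z\cup\{\pm\infty\}$. Constants are written in binary. The constraint is *diagonal* if $x,y\in X$. Infinite values are treated as in [1]. We need only that, when $x$ or $y$ is infinite, the truth of a given constraint depends only on which of them are infinite.

A *change* $[R]$ resets the history clocks in $R$ to $0$ and *releases* the future clocks in $R$ to arbitrary values in $[-\infty,0]$. A *program* is a sequence of guards and changes, executed without delay. A GTA has finitely many states and transitions $(q,\mathrm{prog},q')$. We omit action labels.

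### 2.2 Games

**Definition 1.** A *GTA game* is a GTA in which every state has an owner, Eve or Adam, and a priority in $\{0,\dots,d\}$. In a configuration $(q,v)$, the owner of $q$ chooses a delay, a transition from $q$, and an execution of its program, including the released values. A player who cannot move loses. Eve wins an infinite play if the largest priority occurring infinitely often is even.

The *game problem* asks whether Eve wins from a given configuration in which history clocks are $0$ or $+\infty$ and future clocks are $-\infty$. We may assume that $d$ is at most the number of states plus one. In a *reachability game*, all priorities are odd and the *target* is a state of Adam without transitions.

**Example 2.** Take a history clock $h$, a future clock $x$, and one state for each player. Each state has one transition, leading to the other, with program $\langle h=1;[h]\rangle$. From $h=0$ and $x=-r$, exactly $\lfloor r\rfloor$ moves are possible. If Eve starts, she wins exactly when $\lfloor r\rfloor$ is odd. Hence winning regions need not be finite unions of zones.

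We use two standard facts about parity games with finitely many priorities on arbitrary graphs [8, 19, 20]. First, from each position one player has a positional winning strategy. Second, Eve's winning region is the nested fixed point recalled in Section 6.

### 2.3 Three kinds of future clocks

**Definition 3.** A future clock $x$ is

- *bounded* if each release of $x$ is immediately followed by a guard containing $x=-\infty$, or $a\le x$ for a finite $a$;
- *firm* if each release of $x$ is immediately preceded by a guard containing $x=0$ or $x=-\infty$.

A GTA has *signature* $(k,c)$ if its future clocks can be partitioned into any number of bounded clocks, $k$ firm clocks, and $c$ unrestricted clocks, which we call *cancellable*.

In the encodings of [1], event-predicting clocks are firm, and timers started with fixed values are bounded. Safety requires that future clocks compared with other future clocks be firm. In particular, a GTA without diagonal constraints, whose history clocks start at $0$, is safe.

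Let $M\ge1$ bound the absolute values of the finite constants. We consider only valuations in which each bounded clock is $-\infty$ or at least $-M$. Moves preserve this property.

## 3 The game problem for GTA

Our hardness constructions use one history clock $h$. Unless stated otherwise, states are entered with $h=0$ and transitions are guarded by $h=0$. We use the following terms.

- To *wait $j$* is a move of Eve with program $\langle h=j;[h]\rangle$. She is stuck if a future clock prevents this delay.
- To *cancel* $z$ is to execute $\langle[z];z=-\infty\rangle$.
- The *index* of a future clock $z$ is $-v(z)$.

**Theorem 4.** Reachability games are undecidable on safe GTA with two future clocks, one history clock and no diagonal constraints.

*Proof.* Take a deterministic Turing machine with cells $1,2,\dots$, started on the blank tape. If it halts, it repeats its last configuration forever.

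*A sequence describing the computation.* Row $0$ is the word $\#{\dashv}$. For $r\ge1$, row $r$ is $\#\,a_{r,1}\cdots a_{r,r}\,{\dashv}$. Here $a_{r,i}$ describes cell $i$ after $r-1$ steps, including the state if the head is there, and $a_{r,r}$ carries a flag. Row $r$ has length $r+2$.

Let $u_0u_1\cdots$ be the concatenation of the rows. Rows 0 and 1 form $u_0\cdots u_4$. For $n\ge5$, one of two rules applies.

- **(R1)** If $u_{n-1}$ is flagged, then $u_n={\dashv}$. If $u_{n-1}={\dashv}$, then $u_n=\#$.
- **(R2)** Otherwise, $n$ is the position of some $a_{r,i}$ with $r\ge2$. Put $\ell=n-r$. Then $u_{\ell-1}$ is the corresponding entry of the previous row, and $u_n=f(u_{\ell-2},u_{\ell-1},u_\ell)$ for a fixed function $f$.

In case (R2), the number $\ell$ can be recognized by reading backwards. For $m\in\mathbb N$, consider the pairs of bits $([u_{n-j}=\#],[u_{m-j}=\#])$ for $j=1,2,\dots$. We claim that $m=\ell$ if and only if this sequence has a prefix in

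$$(0,0)^*\,(1,0)\,(0,1)\,(0,0)^*\,(1,1).\tag{1}$$

The first component has its first two ones at $j=i$ and $j=i+r+1$. So (1) says that the second component has its first two ones at $j=i+1$ and $j=i+r+1$. These mark consecutive symbols $\#$ at distance $r$. Only row $r-2$ has length $r$, so this happens exactly when $m$ lies $i+1$ positions after the start of row $r-1$. That position is $\ell$.

*The game.* Let $z$ be either future clock and $\bar z$ the other. The state $\mathsf{Test}_z(\gamma)$ is entered with $\bar z=-\infty$. It represents Eve's claim that the index of $z$ is a natural number $n$ with $u_n=\gamma$.

Eve will also make claims about the letter at the index of either clock minus $j$, for $j\le2$. If Adam *challenges* such a claim, the other clock is cancelled, Eve waits $j$, and the play enters the corresponding Test state.

At $\mathsf{Test}_z(\gamma)$, Eve can go to the target if $z=-n$ with $n\le4$ and $u_n=\gamma$. If $-\infty<z\le-5$, she names a letter $\gamma'$ as her claim for $u_{n-1}$.

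- If $\gamma'$ falls under (R1), that rule must give $\gamma$. Adam then challenges $\gamma'$.
- Otherwise, she releases $\bar z$, giving it some index $m$. She names letters for $u_{m-2},u_{m-1},u_m$ whose image under $f$ is $\gamma$. Adam either challenges one of the four claims or demands a walk.

In a *walk*, Eve repeatedly waits 1 and names the letters at the current indices of both clocks. Each time, Adam may challenge either letter. The finite control follows pattern (1). Eve reaches the target if she completes the pattern without being challenged.

*Correctness.* If the claim at a Test state is true, Eve tells the truth and chooses $m=\ell$. Every challenge leads to a true claim with a smaller index, so she wins by induction.

If the claim is false, Adam can keep it false. This is immediate when the index is not a natural number: Eve is stuck, or he challenges $\gamma'$. For a natural index $n\ge5$, he challenges a false auxiliary claim if there is one. If there is none, then (R2) applies and $m$ is a natural number different from $\ell$. He demands a walk. Eve cannot complete it truthfully, and he challenges her first false claim. Thus the target is never reached.

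Initially, Eve releases one clock and enters a Test state whose letter contains the halting state. She wins if and only if the machine halts. ∎

The proof uses each clock in turn to check a claim about the other. With only one cancellable clock, this alternation must stop. For $c\le1$, define the *level*

$$\rho=k\ \text{ if }c=0,\qquad \rho=2k+1\ \text{ if }c=1 .$$

This is the length of the longest sequence of firm and cancellable clocks in which consecutive entries differ and no firm clock is repeated. Write $\exp^0(n)=n$ and $\exp^{i+1}(n)=2^{\exp^i(n)}$. The class $\rho$-EXPSPACE consists of the problems decidable in space $\exp^\rho(\mathrm{poly}(n))$.

**Theorem 5.** Consider GTA games of signature $(k,c)$ with $c\le1$.

1. For a fixed signature, the game problem is $\rho$-EXPSPACE-complete if $\rho\ge1$, and EXPTIME-complete if $\rho=0$. When $k$ is part of the input, it is TOWER-complete in the sense of [15].
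2. Eve's winning region is computable. In each state, it is a finite Boolean combination of clock constraints, comparisons between fractional parts of the values $-x$, and conditions $\lfloor-x\rfloor-\lfloor-y\rfloor\le a$ and $\lfloor-x\rfloor\equiv a\pmod b$.
3. One can compute a strategy of Eve that wins from her entire winning region.

The lower bounds hold for reachability games on safe GTA without diagonal constraints.

**Corollary 6.** On GTA with at most one cancellable clock, model checking the modal $\mu$-calculus is decidable. Here the atoms are states and clock constraints, and the modalities range over moves. In particular, reachability and Büchi non-emptiness are decidable without any safety assumption. On safe GTA with two future clocks, this model-checking problem is undecidable.

*Proof.* The evaluation game of a formula is a GTA game with the same future clocks. An extra history clock forbids delays during the non-modal steps. Conversely, the winning region of a reachability game is definable in the $\mu$-calculus. ∎

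## 4 From clocks to markers

### 4.1 Marker games

Let $Z$ be a set consisting of $k$ *firm* markers and at most one *cancellable* marker $\star$. For $D\subseteq Z$, we write $D+z$ and $D-z$ for adding and removing an element.

A *placement* is a partial map $p:Z\rightharpoonup\mathbb N$, and we call natural numbers *cells*. The empty placement is $\varepsilon$. We write $p-z$ for $p$ with $z$ removed, and $p\to_zp'$ if $z\notin\operatorname{dom}p$ and $p'$ extends $p$ by a cell for $z$.

Every placement decomposes uniquely as $p=A\cdot w$. Here $A$ is the set of markers in cell 0, and the *tail* $w$ places the other markers one cell lower than $p$ does. In particular, $\varepsilon=\emptyset\cdot\varepsilon$. The *length* of $p$ is one plus its last occupied cell, and $\varepsilon$ has length 0.

A set of placements is *regular* if it is recognized by a finite automaton reading the contents of the cells from last to first.

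Fix a bound $K\ge2$. The *profile* $\pi(p)$ records $\operatorname{dom}p$, the values $\min(p(z),K)$, and the differences $p(z)-p(z')$ truncated to $[-K,K]$. Note that $\pi(A\cdot w)$ is determined by $A$ and $\pi(w)$.

**Definition 7.** A *marker game* has a finite set $S$ of states, with owners and priorities, and a set of rules $(s,\pi,\mathit{op},s')$. Such a rule applies to a configuration $(s,p)$ with $\pi(p)=\pi$. It leads to $(s',p')$, where $p'$ depends on the operation:

- **skip**: $p'=p$;
- **put $z$**: the owner of $s$ chooses any $p'$ with $p\to_zp'$;
- **lift $z$**: $p'=p-z$, provided that $z\in\operatorname{dom}p$ and either $p(z)=0$ or $z=\star$;
- **shift**: $p'=w$, provided that $p=\emptyset\cdot w$.

Winning is as in Definition 1. The *size* $N$ of the game is the length of an explicit list of its states, rules and profiles. Its level $\rho$ is defined as for clocks.

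### 4.2 The reduction

**Lemma 8.** A GTA game of size $n$ and signature $(k,c)$, with $c\le1$, reduces in exponential time to a marker game with $k$ firm and $c$ cancellable markers, size $2^{\mathrm{poly}(n)}$, and $O(n)$ priorities. Each configuration corresponds to a marker configuration with the same winner.

*Proof.* Keep track of the current time $t$, starting from 0. A finite clock $x$, including the clock $0$, has *date* $\mathrm{dt}(x)=t-v(x)$ and *offset* $o(x)=\lfloor\mathrm{dt}(x)\rfloor-\lfloor t\rfloor$. Delays do not change the dates of clocks in $X$.

Call a clock *active* if it is the clock $0$, a finite future clock, or a history clock of value at most $M$. The *region* of $(v,t)$ records:

1. which clocks are infinite;
2. which constraints $y-x\triangleleft a$ hold, for $x,y\in X_H\cup\{0\}$ and $|a|\le M$;
3. the order, with ties, among the number 0 and the fractional parts of the dates of active clocks;
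4. the offsets of active history clocks and of finite bounded clocks, which lie in $[-M,M]$.

There are $2^{\mathrm{poly}(n)}$ regions. The markers are the firm and cancellable clocks. The placement maps each finite one to its offset. Take $K=2M+1$. We show that the region and the placement determine the possible abstract steps, and that these steps are marker operations.

*Guards.* For active clocks, $v(y)-v(x)=o(x)-o(y)+e$, where $|e|<1$ and the sign of $e$ is given by item 3. So a comparison with a constant in $[-M,M]$ is determined by the region and the profile. If $y$ is a finite inactive history clock and $x$ is a finite future clock, then $v(y)-v(x)>M$. Items 1 and 2 cover the remaining cases.

*Resets.* A reset history clock takes over the data of the clock $0$.

*Releases.* To release a marker $x$, first lift it if it is present. For a firm clock this is legal, because the preceding guard has been passed. The player then either leaves $x$ at $-\infty$, or chooses a position in the order of item 3 and puts $x$ in any cell. A test then checks that $x\le0$. By density of the reals, every such choice can be realized from every valuation with the given region and placement.

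For a bounded clock, the offset is chosen within the region instead. The following guard excludes values below $-M$. Several clocks are released one after the other.

*Delays.* As $t$ grows, the abstraction changes only when the fractional part of $t$ reaches or leaves one of the other values in item 3, with 1 identified with 0. The next change is determined by the region. Leaving such a value is allowed exactly when no future clock is 0, which is a guard.

When $t$ reaches an integer, all offsets of clocks in $X$ decrease by one. No marker is in cell 0 just before this happens, so the step is a shift. Every delay consists of finitely many of these steps.

It follows that the abstraction is a bisimulation for complete moves. In the marker game, the owner of a state performs a move step by step. The auxiliary states store the region and the position in the program. A player who fails a guard is stuck and loses, so gains nothing by starting an illegal move.

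Finally, add 2 to the original priorities. Give auxiliary states priority 1 if Eve owns them and 0 otherwise. A player who never finishes a delay then loses, and other plays keep their winner. ∎

### 4.3 Guarded games

A marker game is *guarded* if its rules other than shifts form an acyclic graph on $S$. Put $n_1=|S|\cdot3^{|Z|}$ and $b_0=(k+1)n_1(n_1+1)$.

**Lemma 9.** Suppose that a finite path has no shift, and that its largest priority $j$ occurs more than $b_0$ times. Then the path contains a cycle of configurations with largest priority $j$.

*Proof.* Without a shift, firm markers can be added to the tail but cannot be moved or removed. So the path splits into at most $k+1$ blocks in which the firm part of the tail is constant. Some block has more than $n_1(n_1+1)$ positions of priority $j$. We work in that block.

The *shape* of $(s,A\cdot w)$ is $(s,A,\operatorname{dom}w)$. There are at most $n_1$ shapes. A configuration whose tail does not contain $\star$ is determined by its shape.

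For a position $i$, let $\alpha(i)$ be the last position up to $i$ whose tail does not contain $\star$, if there is one. By counting, there are positions $i<i'$ of priority $j$ with the same shape, such that $\alpha(i)$ and $\alpha(i')$ have the same shape or are both undefined.

If $\alpha(i)<\alpha(i')$, then $\alpha(i)\le i<\alpha(i')$. The configurations at $\alpha(i)$ and $\alpha(i')$ are equal, giving the cycle.

Otherwise, $\star$ is in the tail at all positions in $(i,i']$. It is also in the tail at $i$, since the shapes agree. Hence it has not moved, and the configurations at $i$ and $i'$ are equal. ∎

**Lemma 10.** Every marker game reduces to a guarded one with the same markers and priorities, and size $N^{O(d+1)}$.

*Proof.* Add a counter in $\{0,\dots,b_0\}$ for each priority, initially 0. A shift resets all counters. Any other move from a state of priority $j$ increments counter $j$ and resets the lower counters. If counter $j$ would overflow, the move leads instead to a dead end, won by Eve if $j$ is even and by Adam otherwise.

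The counter vector increases lexicographically between shifts, so the new game is guarded. A positional winning strategy in the original game admits no cycle whose largest priority favours the opponent, who could repeat it forever. By Lemma 9, this strategy never loses by an overflow. It therefore wins the new game. ∎

## 5 Finiteness of the set of fixed points

Fix a guarded marker game of size $N$ and level $\rho\ge1$. For a set $Y$ of configurations, $\mathrm{Pre}(Y)$ consists of Eve's configurations with some successor in $Y$ and Adam's configurations with all successors in $Y$. A *fixed point* is a set with $Y=\mathrm{Pre}(Y)$.

The proof has three steps. We first summarize a placement by a *type*. We then show that, in a fixed point, the type of $A\cdot w$ is determined by $A$, the type of $w$, and a finite *seed*. Finally, we recognize the seeds that arise in this way.

### 5.1 Types

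Let $D\subseteq Z$ be nonempty, and let $m$ firm markers lie outside $D$. Define its *height* by

$$\mathrm{ht}(D)=\begin{cases}m&\text{if there is no cancellable marker},\\2m&\text{if }\star\in D,\\2m+1&\text{otherwise.}\end{cases}$$

Then $0\le\mathrm{ht}(D)\le\rho-1$. Moreover,

$$\mathrm{ht}(D+z)<\mathrm{ht}(D)\ \text{ for }z\notin D,\qquad \mathrm{ht}(D+z-\star)<\mathrm{ht}(D)\ \text{ for firm }z\notin D.\tag{2}$$

A *label* over $D$ is a profile with domain $D$ together with a subset of $S$. We define *cores* and *types* as follows.

- Over $\emptyset$, the only core and the only type is the symbol $\varepsilon$.
- A core over $D\ne\emptyset$ consists of a label over $D$, a set of types over $D+z$ for each firm $z\notin D$, and a set of cores over $D+\star$ if $\star\in Z\setminus D$.
- A type over $D$ is a core over $D$ if $\star\notin D$. Otherwise, it is a pair consisting of a core over $D$ and a core over $D-\star$.

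This recursion is well founded by (2). The trivial type for the empty domain saves one exponential.

Encode sets by bit vectors. If cores of height at most $i$ need $B_i$ bits, then $B_0=O(N)$ and $B_{i+1}\le B_0+|Z|\,2^{2B_i}$. So every type fits in

$$B=\exp^{\rho-1}(O(N))$$

bits. We take $B\ge N$.

Let $\tau$ be a type over $D\neq\emptyset$. Its label is the label of its first core. For firm $z\notin D$, let $\mathrm{put}_z(\tau)$ be the set stored for $z$ in that core. If $\star\in Z\setminus D$, let $\mathrm{put}_\star(\tau)$ consist of the pairs $(\theta,\tau)$ with $\theta$ in the set stored for $\star$. If $\star\in D$, let $\mathrm{lift}(\tau)$ be the second core of $\tau$.

A *structure* is a set of vertices, each with a domain $D\subseteq Z$. A vertex $v$ with $D\ne\emptyset$ also has:

- a label over $D$;
- for each $z\notin D$, a set of *$z$-successors*, with domain $D+z$;
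- if $\star\in D$, a vertex $v-\star$, with domain $D-\star$.

We require that $v'-\star=v$ for each $\star$-successor $v'$ of $v$. The types form a structure under put and lift. A set $Y$ of configurations makes the placements a structure, in which $p$ has label $(\pi(p),\{s:(s,p)\in Y\})$.

A domain-preserving map $t$ from vertices to types is *faithful at $v$* if $t(v)$ has the label of $v$ and, whenever applicable,

$$\mathrm{put}_z(t(v))=\{t(v'):v'\text{ is a $z$-successor of }v\},\qquad \mathrm{lift}(t(v))=t(v-\star).$$

**Lemma 11.** Every structure has a map $\mathrm{tp}$ that is faithful at all vertices with nonempty domain. If a domain-preserving map $t$, at each such vertex, either agrees with $\mathrm{tp}$ or is faithful, then $t=\mathrm{tp}$.

*Proof.* Define the core of $v$ by induction on height. It consists of the label of $v$, the types of its $z$-successors for firm $z$, and the cores of its $\star$-successors. The type of $v$ is its core, paired with the core of $v-\star$ when $\star$ is in its domain.

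By (2), the core of $v$ refers only to cores of smaller height. The resulting map is faithful. For $\mathrm{put}_\star$, this uses the requirement $v'-\star=v$.

The same induction shows that $t$ and $\mathrm{tp}$ give the same first cores, and hence the same types. ∎

In particular, $\mathrm{tp}$ is the identity on the structure of types.

### 5.2 Seeds

A *seed* $\sigma$ consists of a subset of $S$, used in the label of $\varepsilon$, and a type $\sigma(A)$ with profile $\pi(A\cdot\varepsilon)$ for each nonempty $A\subseteq Z$. Put $\sigma(\emptyset)=\varepsilon$.

We extend the structure of types with vertices $(A,\tau)$, where $\tau\ne\varepsilon$ and $A$ is disjoint from the domain of $\tau$. By convention, $(A,\varepsilon)$ denotes the type $\sigma(A)$. For $\tau\neq\varepsilon$, the vertex $(A,\tau)$ has the following data.

- Its domain is $A\cup\operatorname{dom}\tau$. Its profile is obtained from $A$ and the profile of $\tau$.
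- Its $z$-successors are $(A+z,\tau)$ and all $(A,\tau')$ with $\tau'\in\mathrm{put}_z(\tau)$.
- Removing $\star$ gives $(A-\star,\tau)$ if $\star\in A$, and $(A,\mathrm{lift}(\tau))$ otherwise.

It remains to specify the states in its label. Each rule $(s,\pi,\mathit{op},s')$ that matches its profile leads to state $s'$ at the following vertices.

| Operation | Vertices |
|---|---|
| skip | $(A,\tau)$ |
| put $z$ | all $z$-successors of $(A,\tau)$ |
| lift $z$, with $z\in A$ | $(A-z,\tau)$ |
| lift $\star$, with $\star\in\operatorname{dom}\tau$ | $(A,\mathrm{lift}(\tau))$ |
| shift, with $A=\emptyset$ | the type $\tau$ |

A state $s$ of Eve belongs to the label if, for some resulting pair of a state and a vertex, that state belongs to the label of that vertex. For a state of Adam, this must hold for all resulting pairs. The definition is well founded because the game is guarded and the labels of types are already given.

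Using Lemma 11 in this structure, let $\delta_\sigma(A,\tau)=\mathrm{tp}(A,\tau)$. In particular, $\delta_\sigma(A,\varepsilon)=\sigma(A)$. Define

$$t_\sigma(\varepsilon)=\varepsilon,\qquad t_\sigma(A\cdot w)=\delta_\sigma(A,t_\sigma(w)).\tag{3}$$

Let $Y_\sigma$ consist of the $(s,p)$ such that $s$ is in the label of $t_\sigma(p)$. By induction on length, $t_\sigma(p)$ has profile $\pi(p)$. By (3), the set $Y_\sigma(s)=\{p:(s,p)\in Y_\sigma\}$ is regular.

Call $\sigma$ *valid* if it passes two tests:

- **(V1)** $t_\sigma$ is faithful at $A\cdot\varepsilon$ for every nonempty $A$, in the structure given by $Y_\sigma$.
- **(V2)** $Y_\sigma$ and $\mathrm{Pre}(Y_\sigma)$ agree on all configurations $(s,A\cdot\varepsilon)$, including those with $A=\emptyset$.

**Lemma 12.** The fixed points are exactly the sets $Y_\sigma$ with $\sigma$ valid.

*Proof.* Both directions use the following observation. Suppose that a map $t$ on placements is faithful at $w\ne\varepsilon$. Then the vertices obtained from $(A,t(w))$ by a skip, put or lift are exactly the vertices $(A',t(w'))$, where $A'\cdot w'$ is obtained from $A\cdot w$ by the same operation. This follows directly from the definitions.

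Let $\sigma$ be valid. We prove by induction on length that $t_\sigma$ is faithful at every $p\ne\varepsilon$, and that the fixed-point equation holds at every $p$. If $p=A\cdot\varepsilon$, these are (V1) and (V2).

If $p=A\cdot w$ with $w\ne\varepsilon$, then $t_\sigma$ is faithful at $w$. The observation, equation (3), and faithfulness of $\mathrm{tp}$ at $(A,t_\sigma(w))$ show that $t_\sigma$ is faithful at $p$. They also show that the definition of the label of $(A,t_\sigma(w))$ is precisely the fixed-point equation at $p$.

Conversely, let $Y$ be a fixed point, and let $\mathrm{tp}_Y$ be the type map of its structure. Define $\sigma(A)=\mathrm{tp}_Y(A\cdot\varepsilon)$, and take the label of $\varepsilon$ from $Y$. Put

$$t(A\cdot w)=\delta_\sigma(A,\mathrm{tp}_Y(w)).$$

We claim that $s$ is in the label of $t(p)$ if and only if $(s,p)\in Y$. We prove this for all $p$ simultaneously, by induction on $s$ along the acyclic graph of non-shift rules.

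If the tail of $p$ is empty, the claim holds by the choice of $\sigma$. Otherwise, the observation identifies the successors used to define the label with the successors of $(s,p)$. The induction hypothesis applies to the non-shift successors. A shift reads the label of $\mathrm{tp}_Y(w)$, which is correct by definition. Since $Y=\mathrm{Pre}(Y)$, the claim follows.

Now $t$ agrees with $\mathrm{tp}_Y$ on all placements $A\cdot\varepsilon$. By the observation and the claim, it is faithful at all other placements. Lemma 11 gives $t=\mathrm{tp}_Y$. Hence $\mathrm{tp}_Y$ satisfies (3), so $t_\sigma=\mathrm{tp}_Y$ and $Y_\sigma=Y$. Both validity tests follow. ∎

**Theorem 13.** A guarded marker game has finitely many fixed points, and they are all regular. They are represented by the valid seeds, which have size $\mathrm{poly}(B)$. In space $\mathrm{poly}(B)$, one can decide whether a seed is valid, and whether $Y_\sigma(s)\subseteq Y_{\sigma'}(s')$.

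*Proof.* Only the space bounds remain. The label of $(A,\tau)$ is computed by a recursion of depth at most $N$, storing a constant number of types per call. The type $\delta_\sigma(A,\tau)$ is computed by the recursion of Lemma 11, of depth $O(\rho)$. Thus $\delta_\sigma$ is computable in space $\mathrm{poly}(B)$.

Tests (V1) and (V2) involve only placements $A'\cdot\varepsilon$ and placements $A\cdot w$ whose tail has a single marker $z$. The types of these tails form the sequence

$$\tau_0=\sigma(\{z\}),\qquad\tau_{i+1}=\delta_\sigma(\emptyset,\tau_i).$$

It takes all its values within its first $2^B$ terms. We can enumerate them with a $B$-bit counter and perform both tests.

Finally, failure of an inclusion is a reachability question in the product of two automata (3). Their states have $B$ bits, so Savitch's theorem applies. ∎

## 6 Solving games and computing controllers

### 6.1 The winning region

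Let $\mathrm{Pre}(Y_0,\dots,Y_d)$ be defined like $\mathrm{Pre}$, except that a configuration of priority $j$ tests its successors for membership in $Y_j$. Set $F_{-1}=\mathrm{Pre}$, and let

$$F_i(Y_{i+1},\dots,Y_d)\ \text{ be the extremal fixed point of }\ Y\mapsto F_{i-1}(Y,Y_{i+1},\dots,Y_d),\tag{4}$$

greatest for even $i$ and least for odd $i$. Eve's winning region is $F_d$ [8, 19].

**Theorem 14.** In a guarded marker game of level $\rho\ge1$, Eve's winning region is regular. A seed representing it can be computed in space $\exp^{\rho-1}(\mathrm{poly}(N,d))$.

*Proof.* Form an auxiliary game with states $(i,s)$, for $0\le i\le d$. Its rules copy the original ones and update $i$ to the maximum of $i$ and the priority of $s$. It is guarded. Its fixed points are the tuples $(Y_0,\dots,Y_d)$ satisfying

$$Y_i=\mathrm{Pre}(Y_i,\dots,Y_i,Y_{i+1},\dots,Y_d)\qquad(0\le i\le d).\tag{5}$$

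Call these tuples *solutions*. By Theorem 13, we can enumerate them through their seeds and compare their components.

Suppose that $Y_{i+1},\dots,Y_d$ are the last components of a solution, or that $i=d$. Let $Y=F_i(Y_{i+1},\dots,Y_d)$. Unfolding (4) repeatedly gives

$$Y=\mathrm{Pre}(Y,\dots,Y,Y_{i+1},\dots,Y_d).$$

The equations (5) with index above $i$ involve only components above $i$. Therefore $(Y,\dots,Y,Y_{i+1},\dots,Y_d)$ is again a solution.

This gives a recursive procedure for computing $Y$:

1. Enumerate the solutions with last components $Y_{i+1},\dots,Y_d$.
2. For each, let $Y'$ be its $i$-th component. Keep it if $F_{i-1}(Y',Y_{i+1},\dots,Y_d)=Y'$. For $i=0$ this holds by (5), and for $i>0$ we test it by a recursive call.
3. Return the greatest kept $Y'$ if $i$ is even, and the least if $i$ is odd.

Every kept set is a fixed point in (4), and the extremal one is among them. So the procedure is correct. Since the answer is comparable with every kept set, it suffices to store the best candidate so far. The recursion has depth $d+1$ and stores a constant number of seeds per call. ∎

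After Lemmas 8 and 10, we have $N=2^{\mathrm{poly}(n)}$. Thus the game problem is decidable in space $\exp^\rho(\mathrm{poly}(n))$, with a polynomial independent of $\rho$. If $\rho=0$, there are no markers. We then have a finite parity game of exponential size with polynomially many priorities, solvable in exponential time. This proves the upper bounds in Theorem 5(1).

The iterates of $\delta_\sigma(\emptyset,\cdot)$ are ultimately periodic. So membership in $Y_\sigma(s)$ depends only on the order of the markers and on the gaps before and between them, up to a computable threshold and modulo a computable period. At time 0, the cell of a marker $x$ is $\lfloor-x\rfloor$. This proves Theorem 5(2).

### 6.2 Controllers

Staying in the winning region does not suffice to win a parity game. We obtain a controller by strengthening the objective to a safety objective.

**Proposition 15.** For every marker game, one can compute a strategy of Eve that wins from her winning region. It uses finite memory and one extra firm marker, and selects moves by finite automata reading the placement.

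*Proof.* Add the counters of Lemma 10 for the odd priorities only. The same proof shows that the winner is unchanged. A winning strategy of Eve in the new game also wins the original one. Moreover, she now wins every infinite play with finitely many shifts. We work in this game.

*Epochs.* An *epoch* starting from $(s,p)$ lasts until the $m$-th shift, where $m$ is the length of $p$, or 1 if $p=\varepsilon$. Its priority is the largest priority of a configuration from which a move is made during it.

Let $E(Y_0,\dots,Y_d)$ be the set of configurations from which Eve can force one of three outcomes: Adam is stuck, the epoch lasts forever, or it ends in $Y_j$, where $j$ is its priority. This operator is monotone.

We claim that $E$ has finite range, with a computable bound $b$. During an epoch, the placement has the form $A_1\cdot A_2\cdots A_{m'}\cdot w$, where $m'\ge1$ shifts remain. The part $w$ starts as $\varepsilon$, changes only by puts and by lifting $\star$, and is the placement at the end of the epoch.

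Label each $w$ by its profile and by the pairs $(j,s)$ with $(s,w)\in Y_j$, and take types for these labels. Consider the following finite summary of the tuple $(Y_j)_j$: the label of $\varepsilon$, and the sets $\{\mathrm{tp}(w):\varepsilon\to_zw\}$ for $z\in Z$. If two tuples have the same summary, equality of the types of $w$ gives a bisimulation between their epoch games. Hence the summary determines $E(Y_0,\dots,Y_d)$, proving the claim.

*Bounding the odd epochs.* Define $F_i$ by (4), now with $F_{-1}=E$. All values of $F_i$ lie in the range of $E$. So each least fixed point is reached within $b$ iterations from $\emptyset$.

Let $\beta$ assign a number in $\{0,\dots,b\}$ to each odd priority. Define $Y_d,\dots,Y_0$ in this order. For even $i$, take $Y_i=F_i(Y_{i+1},\dots,Y_d)$. For odd $i$, take the $\beta_i$-th iterate from $\emptyset$ of the map in (4). Put $U(\beta)=E(Y_0,\dots,Y_d)$.

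Let $\beta[j]$ be obtained from $\beta$ by resetting the entries below $j$ to $b$ and, if $j$ is odd, decrementing $\beta_j$. If the decrement is impossible, $\beta[j]$ is undefined and we set $U(\beta[j])=\emptyset$.

Unfolding the fixed points below $j$ shows that $Y_j=U(\beta[j])$. Consequently,

$$U(\beta)=E\big(U(\beta[0]),\dots,U(\beta[d])\big),\qquad U(b,\dots,b)=F_d .$$

From $F_d$, Eve can therefore start with all entries equal to $b$ and update $\beta$ to $\beta[j]$ after each epoch of priority $j$, without the update ever being undefined. Such a play is winning. Indeed, if the largest priority occurring infinitely often were odd, its entry would be exhausted.

Epoch games are determined. The same argument, applied to the dual of $E$ with the parities exchanged, shows that Adam wins outside $F_d$. Hence $F_d$ is Eve's winning region.

*The safety game.* Store $\beta$ and the priority of the current epoch in the state. Use an extra firm marker to indicate the end of the epoch. Its required cell can be checked by a profile test. Eve loses if an update of $\beta$ is undefined, and she wins all infinite plays.

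She wins this marker game from every configuration in $F_d$, and all its infinite plays satisfy the original parity condition. Its winning region is regular and computable by Lemma 10 and Theorem 14. Always choosing a move that stays in this region gives the required strategy. ∎

To play the GTA game, Eve maintains the abstraction of Lemma 8. She translates Adam's moves into marker moves. On her turn, she runs the marker strategy until it completes a move, which it must do because it is winning. She then realizes that move with concrete delays and values. This proves Theorem 5(3).

## 7 Lower bounds

For $\rho=0$, EXPTIME-hardness follows from countdown games [12], which are turn-based reachability games with two history clocks. The next proposition gives the remaining bounds. Its construction is polynomial in $\rho$, so it also gives TOWER-hardness.

**Proposition 16.** For $c\le1$ and $\rho\ge1$, reachability games of signature $(k,c)$ are $\rho$-EXPSPACE-hard, even with one history clock and no diagonal constraints.

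*Proof.* Choose clocks $x_1,\dots,x_\rho$ as follows. If $c=0$, they are the distinct firm clocks. If $c=1$, all odd positions hold the cancellable clock, and the even positions hold the distinct firm clocks.

*Sequences.* Consider a deterministic machine on a tape of exactly $L$ cells, whose first and last cells are flagged. List its configurations as $u=\#C_0\#C_1\cdots$, and put $u_n=\bot$ for $n<0$. In $C_0$, let each letter also record its position, capped at the input length plus one. Then

$$u_n=f(u_{n-1},u_{n-L},u_{n-L-1},u_{n-L-2})\qquad(n\ge1),\tag{6}$$

where $f$ has polynomial size and does not depend on $L$.

Indeed, the first row is recognized by $u_{n-L-1}=\bot$. Its letters are generated from $u_{n-1}$, and its last cell is recognized by $u_{n-L}=\#$. In later rows, the last three arguments are the entry above and its two neighbours.

Let $T$ be a machine using space at most $\exp^\rho(m)$ on the given input, where $m$ is polynomial in the input length and at least that length. Set $L_0=2^m$. For $1\le i\le\rho$, define a sequence $u^i$ of width $L_{i-1}$.

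- For $i<\rho$, it describes a machine that counts through all $L_{i-1}$-bit numbers, produces a distinguished letter $\omega_i$ once, and then idles. Let $L_i$ be the unique position of $\omega_i$. Then $L_i\ge2^{L_{i-1}}$.
- For $i=\rho$, it describes $T$. The width is at least $\exp^\rho(m)$. We arrange that a distinguished letter $\omega_\rho$ occurs if and only if $T$ accepts.

*The invariant.* We construct states $\mathsf{Test}_i(\gamma)$. They are entered with $h=0$ and with all clocks in $\{x_1,\dots,x_{i-1}\}\setminus\{x_i\}$ equal to $-\infty$. We will prove:

> Eve wins from $\mathsf{Test}_i(\gamma)$ if and only if the index of $x_i$ is a natural number $n$ with $u^i_n=\gamma$.

Future clocks outside $\{x_1,\dots,x_i\}$ are firm and are no longer needed. While waiting, Eve may discard such a clock $y$ upon its expiry, using a loop $\langle y=0;[y];y=-\infty\rangle$ that neither tests nor resets $h$. So these clocks never block her.

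*The gadget.* At $\mathsf{Test}_i(\gamma)$, Eve can go to the target if $x_i=0$ and $\gamma=\#$. If $-\infty<x_i\le-1$, she names four arguments of (6) whose image is $\gamma$, the first being different from $\bot$. Adam selects one of them.

If he selects the first, she waits 1 and enters its Test state at level $i$. Otherwise, he selects a claim $u^i_{n-L-j}=\gamma'$, with $L=L_{i-1}$ and $j\in\{0,1,2\}$.

For $i=1$, the number $L$ is available as a binary constant. If $\gamma'=\bot$, Eve wins by passing the guard $x_1>-(L+j)$. Otherwise, she waits $L+j$ and enters $\mathsf{Test}_1(\gamma')$.

For $i>1$, put $y=x_{i-1}$. Eve executes $\langle y=-\infty;[y]\rangle$, claiming that the new index of $y$ is $L$. Adam has two options.

- He can *object*. Then $x_i$ is cancelled if it is the cancellable clock, and the play enters $\mathsf{Test}_{i-1}(\omega_{i-1})$. The entry condition of that state holds.
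- He can *accept*. If $\gamma'\ne\bot$, Eve lets time pass until $y=0$ and executes $\langle y=0;[y];y=-\infty;[h]\rangle$. She then waits $j$ and enters $\mathsf{Test}_i(\gamma')$. If $\gamma'=\bot$, she wins by reaching a moment at which
$$(x_i=0\wedge y<0)\quad\text{or}\quad(y=0\wedge x_i>-j).$$

*Correctness.* We use induction on $i$. By the induction hypothesis, Eve wins after an objection exactly when the index of $y$ is $L$. Suppose that it is. After acceptance with $\gamma'=\bot$, she wins exactly when $n<L+j$. With $\gamma'\ne\bot$, she is stuck if $n<L+j$, and otherwise reaches $\mathsf{Test}_i(\gamma')$ with index $n-L-j$. The gadget for $i=1$ has the same outcomes.

For natural indices, the invariant now follows by induction on $n$, using (6). If the index is infinite, Eve is stuck. If it is finite but not an integer, Adam keeps selecting the first argument until she is stuck.

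Initially, Eve executes $\langle x_\rho=-\infty;[x_\rho]\rangle$ and enters $\mathsf{Test}_\rho(\omega_\rho)$. She wins if and only if $T$ accepts. The game has polynomial size and no diagonal constraints. Every release of a firm clock is preceded by the required guard. ∎

This completes the proof of Theorem 5.

## 8 Conclusion

Games on GTA are decidable with one cancellable future clock and undecidable with two. On the decidable side, each firm clock costs exactly one exponential, or two in the presence of a cancellable clock. Although the model has no finite bisimulation, guarded marker games have only finitely many fixed points, and this suffices to compute winning regions.

Several questions remain. Our algorithm enumerates seeds, and a practical version would need a symbolic representation combining zones with congruences. The lower bounds use both players, so they do not determine the complexity of one-player reachability with a cancellable clock and arbitrary diagonal constraints. Finally, every announced date is visible in our games. It would be useful to know how much of the classification survives when some dates are hidden.
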